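\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question}{Question}
\DeclareMathOperator{\bk}{bk}

\begin{document}

\title{The asymptotic maximum size of triangle-free\\diameter $3$ critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of diameter $3$ is \emph{diameter-$3$-critical} when none of its edges can be deleted without increasing the diameter. A 1981 conjecture of Krishnamoorthy and Nandakumar, the diameter $3$ counterpart of the Murty-Simon conjecture, predicts that such a graph of order $n$ has at most $n^2/8+O(n)$ edges. The best known bound, due to Loh and Ma, is $n^2/6+o(n^2)$. We prove the sharp bound $n^2/8+o(n^2)$ for all triangle-free graphs, and more generally for graphs in which every edge lies in $o(n)$ triangles. This follows from an inequality that holds for every diameter-$3$-critical graph and is asymptotically tight for each of the known extremal families, including those with large cliques. The inequality also shows that the constant $1/6$ is not optimal in general.
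\end{abstract}

\section{Introduction}

A graph of diameter $d$ is \emph{diameter-$d$-critical} if deleting any edge leaves two vertices at distance greater than $d$. The basic question about these graphs is how many edges they can have. For $d=2$, the Murty-Simon conjecture (see~\cite{CH}) gives the answer $\lfloor n^2/4\rfloor$, where $n$ is the order. F\"uredi~\cite{Fu} proved it for large $n$. Dailly, Foucaud and Hansberg~\cite{DFH} proposed a strengthening, and obtained a better bound for non-bipartite graphs with a dominating edge. Recently, Das and Fox~\cite{DF} proved the Murty-Simon conjecture for all $n$.

The next case is that of diameter-$3$-critical graphs, or D3C graphs, for which even the leading constant is unknown. Take a matching $a_1x_1,\ldots,a_kx_k$. Split the other $n-2k$ vertices into two nonempty sets, join the first set completely to the vertices $a_i$, and join the second completely to the vertices $x_i$. This bipartite graph is D3C~\cite{LM} and has $k(n+1-2k)$ edges. Krishnamoorthy and Nandakumar~\cite{KN} conjectured that the best choice of $k$ gives an extremal graph.

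\begin{conjecture}[\cite{KN}, for diameter $3$]\label{conj}
A D3C graph of order $n$ has at most $\lfloor (n+1)^2/8\rfloor$ edges.
\end{conjecture}

For even $n$, Loh and Ma~\cite{LM} found a very different D3C graph of the same size: a clique of order $n/2$ with a pendant edge at each vertex. Wang, Zhang and Zhu~\cite{WZZ} gave further examples by modifying this graph along a matching. The best upper bound is $n^2/6+o(n^2)$, proved in~\cite{LM} and again in~\cite{WZZ}. As far as we know, nothing better was available even for bipartite graphs.

Our main result determines the correct constant for triangle-free graphs.

\begin{theorem}\label{thm:main}
The maximum number of edges of a triangle-free D3C graph of order $n$ is $n^2/8+o(n^2)$.
\end{theorem}

For diameter $2$, the triangle-free case is just Mantel's theorem. For diameter $3$, Mantel's theorem misses the truth by a factor of two.

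We will prove a stronger statement. An edge $e$ is \emph{critical} for a pair of vertices at distance at most $3$ if every walk of length at most $3$ between them uses $e$. It is \emph{central} if it is critical for a pair at distance $3$ and is the middle edge of a shortest path joining this pair. Let $p(G)$ be the number of edges of $G$ that lie in a triangle and are not central. Let $\bk(G)$ be the largest number of triangles containing a given edge.

\begin{theorem}\label{thm:strong}
Every D3C graph $G$ of order $n$ has at most
\[
\frac{n^2}{8}+\frac14\min\{p(G),\,2n\bk(G)\}+o(n^2)
\]
edges.
\end{theorem}

All the constructions above have $p(G)=0$, so Theorem~\ref{thm:strong} is asymptotically tight for each of them. Together with the construction of~\cite{KN}, it implies Theorem~\ref{thm:main}. Since $p(G)\le |E(G)|$, it also contains the bound of Loh and Ma, and a short additional argument improves that bound.

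\begin{theorem}\label{thm:general}
Every D3C graph of order $n$ has at most $\big(\frac{\sqrt{11}-2}{8}+o(1)\big)n^2$ edges. Here $\frac{\sqrt{11}-2}{8}<0.1646$.
\end{theorem}

We do not settle Conjecture~\ref{conj} in full. Our bounds are asymptotic, and they give the constant $1/8$ only when $p(G)=o(n^2)$ or $\bk(G)=o(n)$.

Like Hanson and Wang~\cite{HW} and Dailly, Foucaud and Hansberg~\cite{DFH}, we assign pairs of vertices to edges and look for pairs that remain unassigned. We first discard $o(n^2)$ edges by F\"uredi's method~\cite{Fu}, which was adapted to larger diameter in~\cite{LM,WZZ}. The idea of finding unassigned pairs by switching along a matching appears in the work of Das and Fox~\cite{DF}. In their setting any maximal matching works, whereas here the unmatched vertices can carry too many edges. We compensate for this by optimizing the matching together with one unmatched vertex, in the spirit of Erd\H{o}s's proof of Tur\'an's theorem~\cite{Er}.

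Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:strong}, and Section~\ref{sec:general} that of Theorem~\ref{thm:general}. Open questions are collected in Section~\ref{sec:conclu}.

\section{Conjecture~\ref{conj} for triangle-free graphs and beyond}\label{sec:main}

The plan is to let almost every edge spread four units of weight over pairs of vertices, and to show that the average weight of a pair is at most $1+o(1)$. Section~\ref{sec:prelim} describes the pairs available to an edge, and Section~\ref{sec:weights} defines the weights. We bound them locally in Section~\ref{sec:local}, treat the unmatched vertices in Section~\ref{sec:unmatched}, and finish in Section~\ref{sec:proof}.

\subsection{Preliminaries: witnesses and cells}\label{sec:prelim}

Let $G$ be a D3C graph of order $n$. All asymptotic estimates are uniform in $G$.

For each edge $e$, choose a pair for which $e$ is critical and a shortest path $P(e)$ joining this pair. We call $P(e)$ the \emph{witness} of $e$. If $e$ is central, we choose a witness of length $3$ with $e$ in the middle. Either $P(e)=e$, or we can write $e=ab$ so that $P(e)$ has one of the following three \emph{types}. The last three columns refer to Definition~\ref{def:cell}.

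\begin{center}
\begin{tabular}{c|c|c|c|c}
type & $P(e)$ & cell of length $1$ & cells of length $2$ & cell of length $3$\\ \hline
1 & $b\,a\,x$ & $\{a,b\}$ & $\{b,x\}$ & none\\
2 & $b\,a\,x'\,x$ & $\{a,b\}$ & $\{b,x'\}$ & $\{b,x\}$\\
3 & $y\,b\,a\,x$ & $\{a,b\}$ & $\{b,x\},\ \{a,y\}$ & $\{x,y\}$
\end{tabular}
\end{center}

For types 1 and 2, we call $b$ the \emph{tail} of $e$. In type 2, any common neighbour of $a$ and $x$ may serve as $x'$, and we choose one that depends only on $(a,x)$. Edges of type 2 are not central.

\begin{observation}\label{obs}
If the subpath of $P(e)$ between $u$ and $v$ contains $e$, then every shortest $u$--$v$ path contains $e$.
\end{observation}

Indeed, a shortest $u$--$v$ path avoiding $e$ could be substituted into $P(e)$.

We use the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS}: a graph of order $N$ with $o(N^3)$ triangles has a set of $o(N^2)$ edges meeting all its triangles.

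\begin{lemma}\label{lem:clean}
There is a set $F$ of $|E(G)|-o(n^2)$ edges, each of type 1, 2 or 3, such that no edge of $F$ lies on the witness of another edge of $F$.
\end{lemma}

\begin{proof}
An edge with $P(e)=e$ lies in no $4$-cycle, so there are $O(n^{3/2})$ such edges~\cite{KST}. Fix an integer $s$, and call an edge \emph{popular} if it lies on at least $s$ witnesses. There are at most $3n^2/(2s)$ popular edges. Call $e$ \emph{bad} if $P(e)$ contains an unpopular edge $f\neq e$.

For a bad edge $e$, choose such an $f$ and let $b\,a\ldots x$ be the subpath of $P(e)$ that starts with $e$ and ends with $f$. Then $j=d(a,x)\in\{1,2\}$. Fix $j$, and build a tripartite graph on three copies of $V(G)$ by inserting a triangle for each triple $(b,a,x)$ obtained in this way.

In any triangle $(b,a,x)$ of this graph, $ba\in E(G)$, $d(a,x)=j$ and $d(b,x)=j+1$. By Observation~\ref{obs}, the vertex $a$ is determined by $(b,x)$. So there are at most $n^2$ triangles, and some set of $o(n^2)$ edges meets them all. Each edge of the tripartite graph lies in at most $s$ of our triples: the pairs $(b,a)$ and $(b,x)$ each determine the triple, while $(a,x)$ determines the unpopular edge $f$. Hence, for fixed $s$, there are $o(n^2)$ bad edges.

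Let $F$ consist of the edges with $P(e)\ne e$ that are neither popular nor bad. If $e\in F$, then the other edges of $P(e)$ are popular, so they are not in $F$. Since $s$ can be arbitrarily large, the lemma follows.
\end{proof}

\begin{definition}\label{def:cell}
A \emph{cell} of an edge $e\in F$ is a pair of vertices of $P(e)$ such that the subpath between them contains $e$. Its \emph{length} is the distance between its two vertices, and its \emph{type} is the type of $e$.
\end{definition}

By Observation~\ref{obs} and Lemma~\ref{lem:clean}, no pair is a cell of two edges. We identify an edge of $F$ with its cell of length $1$. Note that \emph{every cell of an edge of type 1 or 2 contains the tail of that edge}. We refer to an application of the next lemma as \emph{switching along $uu'$}.

\begin{lemma}\label{lem:switch}
Let $uu'\in E(G)$, and let $\{u,z\}$ and $\{u',z\}$ be cells of distinct edges $e$ and $e'$. Then these cells have the same length, and neither has type 1.
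\end{lemma}

\begin{proof}
Let $W$ and $W'$ be the corresponding subpaths of $P(e)$ and $P(e')$, and write $|\cdot|$ for length. If $uu'=e'$, then $W'$ consists of $u'u$ followed by a shortest $u$--$z$ path. That path contains $e$, contrary to Lemma~\ref{lem:clean}. So $uu'\ne e'$, and similarly $uu'\neq e$.

In $P(e)$, replace $W$ by $uu'$ followed by $W'$. The resulting walk avoids $e$, so its length is at least $4$. This gives $|W'|-|W|\ge 3-|P(e)|\ge0$. Symmetrically, $|W|-|W'|\ge 3-|P(e')|\ge 0$. Hence $|W|=|W'|$ and $|P(e)|=|P(e')|=3$.
\end{proof}

\subsection{A matching and its weights}\label{sec:weights}

The following decomposition is standard in the theory of fractional matchings (see~\cite{Tu}).

\begin{lemma}\label{lem:crown}
There is a partition $V(G)=Y\cup H\cup L$ such that $Y$ is independent, $N(Y)=H$, some matching between $H$ and $Y$ covers $H$, and some permutation $\pi$ of $L$ satisfies $v\pi(v)\in E(G)$ for all $v\in L$.
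\end{lemma}

\begin{proof}
Choose an independent set $Y$, possibly empty, that maximizes $|Y|-|N(Y)|$. Let $H=N(Y)$ and let $L$ be the remaining vertices. If a set $S\subseteq H$ had fewer than $|S|$ neighbours in $Y$, then $Y\setminus N(S)$ would be a better choice. Suppose a set $S\subseteq L$ had fewer than $|S|$ neighbours in $L$. The set $S'=S\setminus N(S)$ is independent, and its neighbours in $L$ lie in $N(S)\setminus S$, so there are fewer than $|S'|$ of them. Then $Y\cup S'$ would be a better choice. Hall's theorem now gives the matching and the permutation.
\end{proof}

Fix $Y$, $H$, $L$ and $\pi$. Let $\mathcal M$ be the set of matchings between $H$ and $Y$ that cover $H$. For $M\in\mathcal M$, let $R=Y\setminus V(M)$, and let $v^*$ be the partner of a vertex $v\in V(M)$. The \emph{links} are the edges of $M$, each with multiplicity $1$, and the edges $v\pi(v)$, listed once for each $v\in L$ with multiplicity $1/2$. The links at any vertex outside $R$ have total multiplicity $1$.

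An edge of type 2 in $F$ is \emph{defective} if it and some link are two sides of a triangle. Let $\delta(M)$ be the number of defective edges. There are at most $n$ links, so
\begin{equation}\label{eq:defect}
\delta(M)\le\min\{p(G),\,2n\bk(G)\}.
\end{equation}

We now define a weight $w$ on pairs of vertices. Initially, the cells of type 1 and the non-defective edges of type 2 have weight $2$. All other cells have weight $1$, and pairs that are not cells have weight $0$. The total weight is $4|F|-\delta(M)$.

We then move some weight out of $Y$. A cell contained in $Y$ is \emph{inner}. Since $Y$ is independent, an edge has at most one inner cell, and this cell has length at least $2$. If an edge of type 2 has an inner cell $\{b,v\}$, write $\{x',x\}=\{v,v'\}$. Then $v'\in H$, and we call $\{b,v'\}$ the \emph{outer} cell of the edge. For each edge of type 2 or 3 with an inner cell, we apply the relevant rule below, reversing a witness of type 3 if necessary.

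\begin{itemize}
\item[(M1)] \emph{Type 2.} Move the unit of weight from $\{b,v\}$ to $\{b,v'\}$ if $b\in R$, or if $b\in V(M)$ and $\{b^*,v\}$ is the outer cell of an edge with tail $v$. The outer cell $\{b,v'\}$ is then called \emph{doubled}.
\item[(M2)] \emph{Type 3, with inner cell $\{b,x\}$.} Move the unit from $\{b,x\}$ to $\{a,b\}$, unless $b\in V(M)$ and $b^*a\in E(G)$.
\item[(M3)] \emph{Type 3, with inner cell $\{x,y\}$.} Move the unit from $\{x,y\}$ to $\{a,b\}$, unless $xa\in M$ or $yb\in M$.
\end{itemize}

From now on, $w$ denotes the final weight. Its values are $0$, $1$ and $2$. A pair of weight $2$ is a cell of type 1, an edge of $F$, or a doubled cell. In particular, an inner cell that is not of type 1 has weight at most $1$.

\begin{lemma}\label{lem:moves}
The following statements hold.
\begin{itemize}
\item[(a)] If $\{b,v'\}$ is doubled and its tail $b$ is in $V(M)$, then $\{b^*,v'\}$ is not a cell.
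\item[(b)] If an inner cell has weight $1$, then its vertices can be named $u,v$ so that $u\in V(M)$ and $w(u^*,v)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\{b,v\}$ be the corresponding inner cell, and let $\ell\in\{2,3\}$ be its length. Then $\{b,v'\}$ has length $5-\ell$. By (M1), $\{b^*,v\}$ is a cell of an edge with tail $v$, and switching along $bb^*$ shows that it has length $\ell$. In particular $b^*\ne v'$. Suppose that $\{b^*,v'\}$ is a cell. It contains neither $b$ nor $v$, so it belongs to a third edge. Switching along $bb^*$ shows that its length is $5-\ell$, and switching along $vv'$ shows that its length is $\ell$. This is impossible.

(b) Let the cell belong to $e$. No move was made for $e$. In the case of (M3), say $xa\in M$. Take $u=x$ and $v=y$; then $\{u^*,v\}=\{a,y\}$ has weight $1$.

In the other two cases, take $u=b$, which is in $V(M)$. The pair $\{b^*,v\}$ is not a cell of $e$. For (M1), this is because it misses the tail. For (M2), it is because $v=x$, and $b^*\neq y$ as $b^*$ is adjacent to $a$. So if $\{b^*,v\}$ is a cell, then by switching it has the same length as $\{b,v\}$ and is not of type 1. It can therefore have weight $2$ only if it is the outer cell of an edge $e'$ with tail $v$.

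For (M1), this would have triggered the move. For (M2), $x\,a\,b^*$ would be a shortest path, so it would contain $e'$, and hence $e'=xa$. But $xa$ lies on $P(e)$, contrary to Lemma~\ref{lem:clean}.
\end{proof}

\subsection{Squares and strips}\label{sec:local}

For two disjoint links $m$ and $m'$, the \emph{square} $m\times m'$ consists of the four pairs with one vertex in each link. Two pairs of a square are \emph{neighbours} if they share a vertex, and are \emph{opposite} otherwise. Lemma~\ref{lem:switch} applies to neighbours. For $z\in R$ and a link $m$, the \emph{strip} $z\times m$ consists of the two pairs formed by $z$ and a vertex of $m$.

\begin{lemma}\label{lem:square}
Every square has weight at most $4$.
\end{lemma}

\begin{proof}
We may assume that the square contains a pair of weight $2$.

\paragraph{Case 1: the square contains a cell of type 1.}
If it contains both cells of that edge, then they are neighbours, and by switching the other two pairs are not cells. Otherwise, neither neighbour of the given cell is a cell. In both situations the weight is at most $4$.

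\paragraph{Case 2: there is no cell of type 1, but there is a doubled cell $\{b,v'\}$ with tail $b$.}
The links are $bb^*$ and $v'u$, where $u\in Y$. By Lemma~\ref{lem:moves}(a), $w(b^*,v')=0$. Also $w(b,u)\le 1$, and we are done if $w(b,u)=0$. If $w(b,u)=1$, then by Lemma~\ref{lem:moves}(b) one of $\{b,v'\}$ and $\{b^*,u\}$ has weight at most $1$. It must be the latter, so the total is at most $2+0+1+1$.

\paragraph{Case 3: the only pairs of weight $2$ are edges of type 2 or 3.}
Let $e=ab$ be one of them. Suppose first that no neighbour of $e$ is a cell of another edge. If neither neighbour is a cell, we are done. If exactly one is a cell of $e$, then it has length $2$. The pair opposite to $e$, if it is a cell, then has length at least $2$, so the total is at most $2+1+0+1$. If both neighbours are cells of $e$, then $e$ has type 3 and the square consists of its four cells, whose total weight is $4$.

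Suppose now that some neighbour of $e$ is a cell of another edge. By switching, this neighbour is itself an edge, so $e$ forms a triangle with a link. An edge of type 2 that forms a triangle with a link has weight $1$. An edge that gains weight by (M2) forms no triangle with a link, because $b^*a\notin E(G)$ when $b\in V(M)$, and $a^*,b\in Y$. Hence $e$ gained its weight by (M3). Thus $a,b\in H$, and neither neighbour of $e$ is a cell of $e$.

A neighbour of $e$ that is a cell is therefore an edge with an end in $Y$, and it forms a triangle with a link. By the reasoning just given, it has weight $1$. The opposite pair $\{a^*,b^*\}$ lies in $Y$, so it is not an edge. If it is a cell, then by switching it belongs to the same edge as each of its neighbours that is a cell. So at most two of the three pairs other than $e$ are cells, and each has weight at most $1$.
\end{proof}

Let $z\in R$. A link $ax\in M$ with $a\in H$ is \emph{full} for $z$ if $za$ is an edge of type 1 in $F$ with witness $z\,a\,x$. A link $hu\in M$ with $h\in H$ is \emph{poor} for $z$ if $\{z,h\}$ is not a cell and $\{z,u\}$ is not a cell of type 1.

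\begin{lemma}\label{lem:strip}
A strip $z\times m$ has weight $4$ if $m$ is full for $z$, at most $1$ if $m$ is poor for $z$, and at most $2$ otherwise. A pair inside $R$ has weight $0$ unless it is a cell of type 1.
\end{lemma}

\begin{proof}
The claims about full and poor links are immediate. If the strip contains a cell of type 1, then by switching either the other pair is not a cell, or $m$ is full. So assume that it contains no such cell.

If $m\subseteq L$, then neither pair is an edge or an outer cell, so both have weight at most $1$. If $m=hu$ with $h\in H$, then $w(z,u)\le1$. When $w(z,u)=1$, Lemma~\ref{lem:moves}(b) gives $w(z,h)\le 1$, since $z\notin V(M)$. Finally, Lemma~\ref{lem:moves}(b) shows that no pair inside $R$ has weight $1$.
\end{proof}

\subsection{The unmatched vertices}\label{sec:unmatched}

The \emph{excess} of a set of pairs is its weight minus its cardinality. Let $\sigma(M)$ be the sum of the excesses of all squares, each multiplied by the multiplicities of its two links. By Lemma~\ref{lem:square}, every term of this sum is at most $0$.

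For $z\in R$, let $k(z)$ and $t(z)$ be the numbers of links that are full and poor for $z$, respectively. Let $\beta(z)$ be the number of edges of type 1 in $F$ that have tail $z$ and have a cell inside $R$. Put
\[
Q(M,z)=2k(z)+2\beta(z)-t(z).
\]

Counted with multiplicities, the strips cover each pair with exactly one vertex in $R$ once. The squares cover each pair disjoint from $R$ once, except for the $O(n)$ pairs whose vertices lie in intersecting links. Lemma~\ref{lem:strip} therefore gives
\begin{equation}\label{eq:total}
4|F|-\delta(M)-\binom n2\le \sigma(M)+\sum_{z\in R}Q(M,z)-\binom{|R|}{2}+O(n).
\end{equation}

The next two lemmas show that, for a suitable matching, a large value of $Q$ forces $\sigma$ to be very negative.

\begin{lemma}\label{lem:align}
Suppose $|Y|>|H|$. Among the pairs $(M,z)$ with $M\in\mathcal M$ and $z\in Y\setminus V(M)$ that maximize $Q(M,z)$, there is one with $\beta(z)=0$.
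\end{lemma}

\begin{proof}
Take a maximizing pair, and suppose that $z\,a\,x$ is the witness of an edge $za\in F$ of type 1, with $x\in R$. Then $a\in H$. Replace $aa^*$ by $ax$ in $M$. The old link was neither full nor poor for $z$, and the new one is full. By switching, $\{z,a^*\}$ is not a cell. So $k(z)$ increases by one, $\beta(z)$ decreases by one, and $t(z)$ is unchanged. The value of $Q$ is preserved, and we repeat until $\beta(z)=0$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $z\in R$, $k=k(z)$ and $t=t(z)$. If $t<2k$, then $\sigma(M)\le-\frac12(2k-t)^2+2k$.
\end{lemma}

\begin{proof}
Let $m_i=a_ix_i$, for $1\le i\le k$, be the links that are full for $z$, with $a_i\in H$. For $i\ne j$, switch the cells $\{a_i,z\}$ and $\{x_i,z\}$ along $za_j$. This shows that $\{a_i,a_j\}$ and $\{x_i,a_j\}$ are not cells. Hence the square $m_i\times m_j$ has excess $w(x_i,x_j)-4$. We must account for the pairs $\{x_i,x_j\}$ of positive weight.

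Let such a pair be a cell of $e$. Then $e$ is not of type 3. In the case of (M3), one of $\{a_i,x_j\}$ and $\{a_j,x_i\}$ would be a cell. In the case of (M2), after possibly exchanging $i$ and $j$, some $h\in H$ would be adjacent to both $x_i$ and $a_j$. The walk $x_i\,h\,a_j\,z$ would then avoid $za_i$, which is critical for $\{x_i,z\}$.

So $e$ has a tail, say $x_j$, and $e=x_jh$ for some $h\in H$. We have $h\neq a_l$ for $l\ne j$, since $\{a_l,x_j\}$ is not a cell. Also $h\ne a_j$, since $a_jx_j$ lies on $P(za_j)$. Put $u=h^*$. Switching $\{z,x_j\}$ along $x_jh$ shows that $\{z,h\}$ is not a cell. This leaves two possibilities.

\paragraph{Case 1: $\{z,u\}$ is a cell of type 1.}
We show that the square $m_j\times hu$ has excess at most $-w(x_i,x_j)$.

If $\{a_j,u\}$ were a cell, then switching along $za_j$ would show that it belongs to the same edge as $\{z,u\}$. That edge would have witness $u\,a_j\,z$, which contains $za_j\in F$, a contradiction. The pair $\{x_j,u\}$ is not an edge, so by switching along $hu$ it can only be a cell of $e$. But the inner cell of $e$ is $\{x_i,x_j\}$, and $u\neq x_i$. Thus neither $\{a_j,u\}$ nor $\{x_j,u\}$ is a cell.

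If $\{a_j,h\}$ is not a cell either, then the square has weight at most $2$. If it is a cell, then switching along $a_jx_j$ shows that it is an edge and that $e$ has type 2. Then $e$ is defective, $w(x_i,x_j)=1$, and the square has weight at most $3$. This proves the claim.

The square $m_j\times hu$ determines $e=x_jh$, and it is not of the form $m_j\times m_l$. So the weights of all pairs in Case 1 are cancelled by distinct squares not yet counted.

\paragraph{Case 2: $hu$ is poor for $z$.}
Let $\gamma$ be the number of pairs $\{x_i,x_j\}$ in this case. For each poor link $hu$, let $X_h=\{x_j: x_jh\in F\}$. Let $\alpha$ be the largest size of such a set, with $\alpha=0$ if $t=0$. Since an edge has at most one inner cell, $\gamma\le t\alpha$.

No two vertices $x_j,x_l\in X_h$ form a cell: by switching, it would be a cell of both $x_jh$ and $x_lh$. Hence $\gamma\le\binom k2-\binom\alpha2\le k(k-\alpha)$. If $\alpha\le k-t/4$, the first bound gives $\gamma\le kt-t^2/4$. Otherwise the second gives $\gamma\le kt/4\le kt-t^2/4$, because $t<2k$.

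\medskip
All the links used above have multiplicity $1$, and every other square has excess at most $0$. Therefore
\[
\sigma(M)\le-4\binom k2+2\gamma\le-2k^2+2k+2kt-\frac{t^2}{2}=-\frac12(2k-t)^2+2k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}\label{sec:proof}

\begin{proof}
We claim that some $M\in\mathcal M$ satisfies
\begin{equation}\label{eq:key}
4|F|\le\frac{n^2}{2}+\delta(M)+O(n).
\end{equation}

If $|Y|=|H|$, then $R=\emptyset$, and the claim follows from~\eqref{eq:total} and $\sigma(M)\le0$. Otherwise, choose $(M,z)$ as in Lemma~\ref{lem:align}, and put $r=|R|$ and $Q=Q(M,z)=2k(z)-t(z)$. By maximality, the sum in~\eqref{eq:total} is at most $rQ$. If $Q\le 0$, the claim again follows from $\sigma(M)\le 0$. If $Q>0$, then by Lemma~\ref{lem:root} the right-hand side of~\eqref{eq:total} is at most
\[
-\frac{Q^2}{2}+rQ-\frac{r^2}{2}+O(n)=-\frac{(Q-r)^2}{2}+O(n).
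\]
This proves~\eqref{eq:key}. The theorem follows from~\eqref{eq:key}, \eqref{eq:defect} and Lemma~\ref{lem:clean}.
\end{proof}

\section{A bound for all D3C graphs}\label{sec:general}

We keep the notation of Section~\ref{sec:main}. The loss in~\eqref{eq:key} comes only from edges of type 2. We show that many such edges force many pairs that are not cells.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $q$ be the number of edges of type 2 in $F$. Some vertex $b$ is the tail of $k\ge q/n$ of them. Let their witnesses be $b\,a_i\,x_i'\,x_i$, for $1\le i\le k$. The $2k$ vertices $a_i,x_i$ are distinct.

For $i\ne j$, we claim that one of $\{a_i,a_j\}$, $\{x_i,a_j\}$ and $\{x_j,a_i\}$ is not a cell. Suppose that all three are cells. Switching along $ba_j$ and $ba_i$ shows that their lengths are $1$, $3$ and $3$. So $a_ia_j\in F$, and $x_i\,x_i'\,a_i\,a_j$ is a shortest path. Its first two edges lie on $P(ba_i)$, so they are not in $F$. By Observation~\ref{obs}, $\{x_i,a_j\}$ is a cell of $a_ia_j$. The same holds for $\{x_j,a_i\}$. But an edge has at most one cell of length $3$, and the claim follows.

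Thus at least $\binom k2$ pairs are not cells, while there are at least $2|F|+q$ cells. With $f=|F|/n^2$ and $\theta=q/n^2$, we obtain
\[
2f+\theta+\frac{\theta^2}{2}\le\frac12+o(1).
\]
Since $\delta(M)\le q$, inequality~\eqref{eq:key} gives $\theta\ge4f-\frac12-o(1)$. We may assume that $f\ge 1/8$. Substituting then gives $8f^2+4f\le\frac78+o(1)$, so $f\le\frac{\sqrt{11}-2}{8}+o(1)$. Lemma~\ref{lem:clean} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclu}

Theorem~\ref{thm:strong} reduces the asymptotic form of Conjecture~\ref{conj} to a single kind of edge. A D3C graph with $(1/8+\varepsilon)n^2$ edges must have at least $(4\varepsilon-o(1))n^2$ non-central edges lying in triangles. None of the known extremal graphs has any such edge. Our weighting gives these edges three units rather than four when they are defective, and recovering the last unit would prove the bound $n^2/8+o(n^2)$ for all D3C graphs.

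The error term $o(n^2)$ comes entirely from Lemma~\ref{lem:clean}, since the rest of the proof loses only $O(n)$. For diameter $2$, Das and Fox~\cite{DF} avoid the removal lemma altogether. This suggests the following problem.

\begin{question}
Does every triangle-free D3C graph of order $n$ have at most $\lfloor (n+1)^2/8\rfloor$ edges?
\end{question}

\end{document}
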